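\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cl}[1]{[\![#1]\!]}

\title{Disjoinable Lagrangian spheres and the diagonal}
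\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seidel proved that a Liouville manifold $M$ with a dilation contains only boundedly many pairwise disjoinable Lagrangian homology spheres. We give a simpler proof, with the same bound. It replaces the higher Cardy relation of the original argument by one $A_\infty$-relation in the Fukaya category of $M^- \times M$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
How many Lagrangian spheres fit into a symplectic manifold $M^{2n}$, if any two of them can be moved off each other? For even $n$, each sphere has selfintersection $\pm 2$, so the middle Betti number is an upper bound. For odd $n$ the selfintersection is zero, and there may be no bound at all: see \cite[Proposition 6.11]{ksw} for a compact six-dimensional example. Seidel showed that there is a bound for Liouville manifolds which have a {\em dilation} in the sense of \cite{ss}. This is a class in $\SH^1(M)$ whose image under the BV operator $\Delta$ is the unit.

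\begin{theorem}[{\cite[Theorem 1.4]{seidel}}] \label{th:main}
Let $M^{2n}$ be a complete Liouville manifold of finite type, with $n>1$ odd, with $c_1(M) = 0$, and with a chosen trivialization of its canonical bundle. Suppose that $M$ has a dilation over a field $\bK$. Then there is a number $N$ with the following property. If $L_1,\dots,L_r \subset M$ are closed Lagrangian submanifolds which are $\Spin$ and $\bK$-homology spheres, and if any two of them can be made disjoint by Lagrangian isotopies, then $r \leq N$.
\end{theorem}

Our aim is to give a simpler proof of this theorem.

\subsection{Earlier work}
Seidel and Solomon \cite{ss} used a dilation to define endomorphisms of Lagrangian Floer cohomology groups. The proof in \cite{seidel} expresses the supertraces of those endomorphisms through a pairing on a mapping cone of Hamiltonian Floer complexes. That pairing involves a chain homotopy for the commutativity of the pair-of-pants product. The formula for the supertrace is a higher form of the Cardy relation (for the ordinary one, see \cite{abouzaid}). It comes from a hexagonal family of punctured annuli, built by blowing up a Kimura--Stasheff--Voronov compactification, and it needs a separate study of orientations for annuli. Li \cite{li} has extended part of this machinery to cyclic dilations. We know of no other proof of Theorem \ref{th:main}.

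\subsection{Results}
Write $\HF^*(\lambda)$ for Hamiltonian Floer cohomology with slope $\lambda$ at infinity. Fix $\lambda>0$ so that the dilation comes from a class $B \in \HF^1(2\lambda)$. Each of our Lagrangian submanifolds has a class $\cl{L} \in \HF^n(-\lambda)$, which refines its homology class. We will prove the following quantitative statement, which recovers \cite[Corollary 3.13]{seidel}.

\begin{theorem} \label{th:relations}
Let $M$ be as in Theorem \ref{th:main}. Let $L_1,\dots,L_r$ be Lagrangian $\bK$-homology spheres which are $\Spin$, with $\HF^*(L_i,L_j) = 0$ for $i \neq j$. Then the space of relations
\[
R = \Big\{ a \in \bK^r \;:\; \sum_i a_i \cl{L_i} = 0 \Big\}
\]
is isotropic for the standard bilinear form on $\bK^r$. Hence the $\cl{L_i}$ span a space of dimension at least $r/2$, and they are linearly independent if $\bK \subset \bR$.
\end{theorem}

The method also gives the variant in \cite[Theorem 1.5]{seidel}.

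\begin{theorem} \label{th:two}
If $\mathrm{char}(\bK) = 2$, Theorems \ref{th:main} and \ref{th:relations} hold for closed connected Lagrangian submanifolds $L$, not necessarily $\Spin$, such that $H^1(L;\bK) = 0$ and $\sum_{k<n/2} \dim H^k(L;\bK)$ is odd.
\end{theorem}

The idea is to work in $M^- \times M$, where $B$ is a morphism from the diagonal to itself. The unit of $H^*(L)$ gives a morphism $e$ from the diagonal to $L \times L$, and a morphism $f$ in the other direction. Their composition $fe$ is $\cl{L}$. The theorem follows from the $A_\infty$-relation with the four inputs $(e,B,f,e)$, together with the nontriviality of the Massey product $\langle e,B,f\rangle$. The first fact is part of the standard construction of Fukaya categories. The second is proved by joining two half-circles into the loop which defines $\Delta$. No supertrace, mapping cone or commutativity homotopy is needed, and no two-parameter family has to be built by hand.

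Several ingredients are borrowed. The relation between the diagonal and Hamiltonian Floer theory goes back to Floer. Its chain level form, in which polygons in $M^- \times M$ are unfolded into surfaces in $M$, was developed by Abouzaid and Smith \cite{as} and by Ganatra \cite{ganatra}. Our category is a small piece of a finite slope version of Ganatra's $\mathcal{W}^2$. In algebraic geometry, the ordinary Cardy relation has a formal proof by means of kernels on the product \cite{cw}. The classes $\cl{L}$ and the choice of slopes come from \cite{seidel}. Our computation of the Massey product is modelled on that of the weight of $H^n(L)$ in \cite{ss}. What appears to be new is the reduction of Theorem \ref{th:main} to $A_\infty$-associativity.

\subsection{Contents}
Section \ref{sec:background} recalls standard Floer theory. Section \ref{sec:main} states two propositions and derives Theorems \ref{th:main} and \ref{th:relations} from them. The propositions are proved in Section \ref{sec:chain}, which ends with the modification needed for Theorem \ref{th:two}. Section \ref{sec:technical} deals with perturbation data and signs.

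\section{Background}\label{sec:background}

All coefficients are in $\bK$. The symbol $\pm$ stands for a sign which may depend on $n$ and on degrees, but never on the Lagrangian submanifolds.

\subsection{Hamiltonian Floer cohomology}
We follow the conventions of \cite[Sections 2--3]{ss}.

\begin{setup} \label{th:setup}
Take $M$ as in Theorem \ref{th:main}. Fix a function $H$ which is the radial coordinate on the conical end, with Hamiltonian vector field $X$. Fix also a compatible almost complex structure $I$ of contact type on the end. The maximum principle gives the following confinement property. Consider solutions of $(du - X \otimes \nu)^{0,1} = 0$ on compact connected surfaces with nonempty boundary, where $\nu$ is a one-form with $d\nu \leq 0$. If their boundary values lie in a fixed compact set, then so do their images, after enlarging that set.
\end{setup}

Let $\cP \subset \bR$ consist of $0$ and the periods of Reeb orbits, taken with both signs. It has measure zero. For $\kappa \notin \cP$, a nondegenerate Hamiltonian which equals $\kappa H$ at infinity defines a finite-dimensional complex $\CF^*(\kappa)$, with cohomology $\HF^*(\kappa)$. There is a pairing $\langle \cdot,\cdot\rangle$ between $\HF^*(\kappa)$ and $\HF^{2n-*}(-\kappa)$. Continuation maps increase the slope, and their direct limit is $\SH^*(M)$. They commute with $\Delta$, and preserve the unit $1 \in \HF^0(\kappa)$, which exists for $\kappa>0$.

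From now on we fix $\lambda>0$ with $\lambda, 2\lambda \notin \cP$, and a class $B \in \HF^1(2\lambda)$ which maps to a dilation. Thus $\Delta B$ becomes $1$ after some continuation map.

\subsection{Operations}\label{subsec:operations}
Lagrangian submanifolds of $M$ will be closed, connected, exact and graded. They will also be $\Spin$, unless $\mathrm{char}(\bK) = 2$.

Let $S$ be a Riemann surface with finitely many punctures, each an input or an output. Its boundary components are labelled by Lagrangian submanifolds. Each interior puncture carries a slope $\kappa$ and a {\em marker}, meaning a tangent direction. {\em Auxiliary data} on $S$ consist of:
\begin{itemize}
\item tubular and strip-like ends, compatible with the markers;
\item a one-form $\nu$ with $d\nu \leq 0$, equal to $\kappa\, dt$ on the tubular ends and to zero on the strip-like ends;
\item a perturbation datum $(K,J)$, equal to the chosen Floer data on the ends and to $(H\nu,I)$ outside a compact subset of $M$. If $\xi$ is tangent to a boundary component labelled $L$, then $K(\xi)$ must vanish on $L$.
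\end{itemize}
There is no condition on $\nu|\partial S$. The space of auxiliary data, if nonempty, is contractible.

Counting solutions on $S$ gives a chain map from the Floer complexes of the inputs to those of the outputs. We allow broken surfaces, whose operations are compositions. A path of surfaces with auxiliary data gives a chain homotopy. A loop gives a chain map whose degree is lower by one, and homotopic loops give chain homotopic maps. For instance, $\Delta$ comes from the loop of cylinders in which one marker makes a full turn.

\subsection{Discs}
There is a ring isomorphism $\HF^*(L,L) \cong H^*(L)$. The disc with one boundary output gives the unit, and the disc with one boundary input gives $\int_L$. We call these two discs {\em caps}. Gluing a cap to a strip-like end fills in the puncture.

The disc with one interior output of slope $-\lambda$ defines $\cl{L} \in \HF^n(-\lambda)$. The disc with one interior input and one boundary output defines the closed-open map $\phi_L: \HF^*(\kappa) \to H^*(L)$. We need three standard identities:
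\begin{align}
& \phi_L(\Delta B) = 1, \label{eq:dilation} \\
& \textstyle\int_L \phi_L(x) = \pm \langle x, \cl{L} \rangle \quad \text{for } x \in \HF^n(\lambda), \label{eq:adjoint} \\
& \textstyle\int_L \phi_L(\cl{L}) = \pm [L]\cdot[L] = 0. \label{eq:euler}
\end{align}
The first holds because $\phi_L$ is unital and compatible with continuation maps. Both sides of the second come from a disc with one interior input. For the third, recall that the continuation map $\HF^*(-\lambda) \to \HF^*(\lambda)$ factors through $H^*(M)$. There $\cl{L}$ becomes the Poincar\'e dual of $L$, and $\phi_L$ becomes restriction \cite{pss,albers}. The selfintersection vanishes because $n$ is odd.

\begin{lemma} \label{th:loop}
Consider discs with boundary on $L$ which have one interior input and either one or two labelled boundary outputs. A loop of such discs, possibly broken, has a winding number $w$. On cohomology it induces $\pm w\, \psi \circ \Delta$, where $\psi$ is the map induced by any one disc. For one output, $\psi = \phi_L$.
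\end{lemma}

\begin{proof}
Gluing deforms the loop into one of unbroken discs. The space of such discs, with auxiliary data, is homotopy equivalent to the circle obtained by rotating the marker on a fixed disc. This defines $w$. That circle results from gluing the loop which defines $\Delta$ to the fixed disc.
\end{proof}

\section{The main argument}\label{sec:main}

\subsection{Three copies of the diagonal}
Take $L_1,\dots,L_r$ as in Theorem \ref{th:relations}. Since $H^1(L_i;\bK) = 0$, we also have $H^1(L_i;\bZ) = 0$. Hence each $L_i$ is exact and can be graded.

We will use the objects
\begin{equation} \label{eq:order}
D_0; \qquad P_1,\dots,P_r; \qquad D_1; \qquad D_2; \qquad Q_1,\dots,Q_r.
\end{equation}
Each $D_k$ is a copy of the diagonal in $M^- \times M$, and both $P_i$ and $Q_i$ are copies of $L_i \times L_i$. Morphisms go only from an earlier one of these five groups to a later one. Our $A_\infty$-categories have no units, and follow the sign conventions of \cite[Section 1]{book}.

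\begin{proposition} \label{th:category}
There is an $A_\infty$-category $\cH$ with objects \eqref{eq:order}, whose operations $m^d$ satisfy $m^1 = 0$, and whose morphism spaces are
\begin{gather*}
\cH(D_0,D_1) = \HF^*(-\lambda), \qquad \cH(D_1,D_2) = \HF^*(2\lambda), \qquad \cH(D_0,D_2) = \HF^*(\lambda), \\
\cH(D_0,P_i) = \cH(D_k,Q_i) = H^*(L_i), \qquad \cH(P_i,D_1) = \cH(P_i,D_2) = H^{*-n}(L_i), \\
\cH(P_i,Q_j) = \HF^*(L_j,L_i) \otimes \HF^*(L_i,L_j).
\end{gather*}
Write $e_i$ for the class $1 \in H^0(L_i)$ as a morphism out of a diagonal (degree $0$), and $f_i$ for the same class as a morphism into a diagonal (degree $n$). Then:
\begin{itemize}
\item[(i)] $m^2(f_i,e_i) = \pm \cl{L_i}$ in $\cH(D_0,D_1)$;
\item[(ii)] $m^2(e_i,x) = \pm \phi_{L_i}(x)$ for $x \in \cH(D_k,D_l)$;
\item[(iii)] $m^2(y \otimes z,e_i) = \pm yz$ for $y \otimes z \in \cH(P_i,Q_i) = H^*(L_i) \otimes H^*(L_i)$;
\item[(iv)] on the three diagonals, $m^2$ is the pair-of-pants product up to sign.
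\end{itemize}
\end{proposition}

The products $m^2(e_i,B)$ and $m^2(B,f_i)$ lie in copies of $H^1(L_i)$, so
\begin{equation} \label{eq:vanish}
m^2(e_i,B) = 0, \qquad m^2(B,f_i) = 0.
\end{equation}
Thus $m^3(e_i,B,f_i)$ represents a Massey product. The dilation condition enters only through the following statement about it.

\begin{proposition} \label{th:massey}
We have $\int_{L_i} m^2(m^3(e_i,B,f_i),e_i) = c$, where $c = \pm 1$ is independent of $i$.
\end{proposition}

\subsection{Consequences}
We now assume both propositions.

\begin{proof}[Proof of Theorem \ref{th:relations}]
Apply the $A_\infty$-relation to the morphisms
\[
D_0 \xrightarrow{\;e_i\;} P_i \xrightarrow{\;f_i\;} D_1 \xrightarrow{\;B\;} D_2 \xrightarrow{\;e_j\;} Q_j.
\]
Since $m^1 = 0$, it has five terms. Two of them vanish by \eqref{eq:vanish}, leaving
\begin{equation} \label{eq:pentagon}
m^2\big(m^3(e_j,B,f_i),e_i\big) = m^2\big(e_j,m^3(B,f_i,e_i)\big) + m^3\big(e_j,B,m^2(f_i,e_i)\big).
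\end{equation}
For $i \neq j$ the left hand side is zero, because $\cH(P_i,Q_j) = 0$. For $i = j$ its integral is $c$.

Take $a \in R$, multiply \eqref{eq:pentagon} by $a_i$, and sum over $i$. The last term drops out by Proposition \ref{th:category}(i). Put $x = \sum_i a_i\, m^3(B,f_i,e_i) \in \HF^n(\lambda)$. Integrating over $L_j$, and using Proposition \ref{th:category}(ii) and \eqref{eq:adjoint}, we get
\[
c\, a_j = \pm \langle x, \cl{L_j} \rangle \quad \text{for all } j.
\]
Hence $\sum_j a_j a_j' = 0$ for every $a' \in R$. An isotropic subspace of $\bK^r$ has dimension at most $r/2$, and is zero if $\bK \subset \bR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Because $H^1(L_i;\bR) = 0$, every Lagrangian isotopy of $L_i$ is Hamiltonian. So $\HF^*(L_i,L_j) = 0$ for $i \neq j$, and Theorem \ref{th:relations} gives $r \leq 2\dim \HF^n(-\lambda)$.
\end{proof}

\begin{remark}
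By associativity and \eqref{eq:vanish}, the product of $B$ with $\cl{L_i}$ is zero. One can therefore take
\[
N = 2 \dim \ker\big(B: \HF^n(-\lambda) \to \HF^{n+1}(\lambda)\big),
\]
which is the constant obtained in \cite{seidel}.

The applications to Milnor fibres \cite[Theorems 1.6--1.8]{seidel} combine Theorems \ref{th:relations} and \ref{th:two} with a construction of dilations for which $\HF^n(-\lambda) \cong H_n(M)$. We do not revisit that construction. It uses a more general $H$, but the confinement property from Setup \ref{th:setup} still holds, so our argument applies there too.
\end{remark}

\section{Chain level operations}\label{sec:chain}

\subsection{Doubling polygons}\label{subsec:double}
Let $M^-$ be $M$ with the sign of the symplectic form reversed. In $M^- \times M$, the diagonal $D$ and the products $L \times L$ are exact and admit gradings. The structure group of $TM$ is $\SU(n)$, which is simply connected, so $D$ has a preferred $\Spin$ structure. We give $L \times L$ the product $\Spin$ structure.

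A {\em polygon} is a disc with boundary punctures, whose sides are labelled by an increasing sequence of objects \eqref{eq:order}. Its {\em double} $S$ is obtained by gluing it to its complex conjugate along the sides labelled by diagonals. A map $u: S \to M$ is the same as a map $z \mapsto (u(\bar{z}),u(z))$ from the polygon to $M^- \times M$ which takes those sides to $D$. The corners of the polygon turn into punctures as follows:
\begin{itemize}
\item A corner $(D_k,D_l)$ gives an interior puncture, with marker pointing along the side $D_k$. We assign the slopes $-\lambda$, $2\lambda$, $\lambda$ to $(k,l) = (0,1)$, $(1,2)$, $(0,2)$, respectively.
\item A corner between a diagonal and $L_i \times L_i$ gives one boundary puncture, labelled $(L_i,L_i)$.
\item A corner $(P_i,Q_j)$ gives two boundary punctures, labelled $(L_j,L_i)$ and $(L_i,L_j)$.
\end{itemize}

On polygons, we use only perturbation data which come from auxiliary data on their doubles. The Cauchy--Riemann equations on the polygon and on its double are then equivalent. With such data, the usual construction of the Fukaya category gives an $A_\infty$-category $\cA$, with operations $\mu^d$ (Section \ref{subsec:data}). Up to sign, these are the operations associated to the doubles (Section \ref{subsec:signs}).

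\begin{proof}[Proof of Proposition \ref{th:category}]
The double of a strip is a cylinder, a strip, or a pair of strips. This identifies the morphism complexes of $\cA$, up to shifts. Grade $L \times L$ so that there is no shift for $(D,L \times L)$. Poincar\'e duality in $M^- \times M$ then gives the shift by $n$ for $(L \times L,D)$.

Let $\cH$ be a minimal model of $\cA$ \cite{kadeishvili}, \cite[Section 1i]{book}. This is an $A_\infty$-structure on the cohomology of $\cA$, with $m^1 = 0$, together with an $A_\infty$-functor $G: \cH \to \cA$. The linear term $G^1$ can be any choice of representing cocycles. We choose it so that $e_i$ and $f_i$ are represented by caps.

The product $m^2$ is induced by $\mu^2$, so it remains to double four triangles. The triangle $(D_0,P_i,D_1)$ gives a disc with an interior output and two boundary inputs. Capping both inputs yields (i). The triangle $(D_k,D_l,Q_i)$ gives a disc with an interior input, a boundary input and a boundary output. Capping the boundary input yields (ii). The triangle $(D_0,P_i,Q_i)$ gives a disc with three boundary inputs and one boundary output. Capping the middle input yields (iii). Finally, $(D_0,D_1,D_2)$ gives a pair-of-pants.
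\end{proof}

\subsection{The Massey product}\label{subsec:massey}
Fix one of the $L_i$ and drop the subscript. Write $C = \CF^*(L,L)$, using the same Floer datum at all boundary punctures, so that $\cA(P,Q) = C \otimes C$. Keep the names $e,f$ for the representing cocycles, and put $\beta = G^1(B)$.

Set $v = G^2(e,B)$ and $w = G^2(B,f)$. By \eqref{eq:vanish} and the $A_\infty$-functor equations,
\begin{equation} \label{eq:vw}
\mu^2(e,\beta) = -\mu^1 v, \qquad \mu^2(\beta,f) = -\mu^1 w,
\end{equation}
and $m^3(e,B,f)$ is represented by the cocycle
\begin{equation} \label{eq:t}
t = \mu^3(e,\beta,f) + \mu^2(v,f) + \mu^2(e,w) \in C \otimes C.
\end{equation}

We also need the class $\delta = m^2(e,f) \in \cH^n(P,Q)$, which is the same whether one composes through $D_1$ or $D_2$. After capping the inputs, the double of the relevant triangle is a disc with two boundary outputs. Capping either of these outputs leaves a cap, which represents $\pm 1$.

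Let $\epsilon_+,\epsilon_-: C \otimes C \to C$ be the maps of degree $-n$ which cap one or the other output. Choose their signs so that they anticommute with the differentials, and so that $\epsilon_\pm(\delta) = 1$ on cohomology. Put $\epsilon = \epsilon_+ - \epsilon_-$.

\begin{lemma} \label{th:circle}
$\epsilon[t] = \pm 1 \in H^0(L)$.
\end{lemma}

\begin{proof}
Consider the chain maps
\[
g_\pm = \epsilon_\pm\, \mu^2(\cdot,f): \cA(D_1,Q) \to C, \qquad
g'_\pm = \epsilon_\pm\, \mu^2(e,\cdot): \cA(P,D_2) \to C.
\]
Each comes from a broken strip, so it is chain homotopic to plus or minus the identification of its domain with $C$. By our normalization, all four take the unit class to $1$. Hence, paths of strips joining the broken ones give homotopies $h$ and $h'$ with
\begin{equation} \label{eq:h}
\mu^1 h + h \mu^1 = g_+ - g_-, \qquad \mu^1 h' + h' \mu^1 = g'_+ - g'_-.
\end{equation}
For $x \in \CF^*(2\lambda)$, define
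\[
\Lambda(x) = \epsilon_+ \mu^3(e,x,f) - \epsilon_- \mu^3(e,x,f) - h\, \mu^2(e,x) - h' \mu^2(x,f).
\]
By \eqref{eq:vw} and \eqref{eq:h}, we have
\begin{equation} \label{eq:lambda}
\Lambda(\beta) = \epsilon(t) - \mu^1(hv + h'w).
\end{equation}

Each of the four terms of $\Lambda$ comes from a path of broken discs with one interior input and one boundary output. Since $n$ is odd, the $A_\infty$-relation reads
\[
\mu^1\mu^3(e,x,f) + \mu^3(e,\mu^1 x,f) + \mu^2(\mu^2(e,x),f) + \mu^2(e,\mu^2(x,f)) = 0.
\]
Together with \eqref{eq:h}, this shows that the endpoints of the four paths cancel in pairs. The paths therefore form an oriented loop, whose operation is $\Lambda$.

Let us find its winding number. The doubles of the quadrilaterals $(P,D_1,D_2,Q)$ are unit discs with inputs $f$ at $-i$ and $e$ at $i$, and with outputs at $1$ and $-1$. The interior puncture lies at $is$, for $s \in (-1,1)$, and its marker points towards $-i$. Apply $z \mapsto (z-is)/(1+isz)$ to move the interior puncture to the centre. The marker still points towards $-i$, and the outputs move to
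\[
\exp(-2i\arctan s) \quad \text{and} \quad -\exp(2i\arctan s).
\]
As $s$ increases, these travel from $i$ to $-i$, one along the right half of the unit circle and the other along the left half. The first two terms of $\Lambda$ keep one output each, and they are traversed in opposite directions. Along the other two paths, the component containing the interior puncture does not change. So the output makes one full turn relative to the marker, and the winding number is $\pm 1$.

By \eqref{eq:lambda}, Lemma \ref{th:loop} and \eqref{eq:dilation}, we get $\epsilon[t] = [\Lambda(\beta)] = \pm \phi_L(\Delta B) = \pm 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:massey}]
Since $L$ is a homology sphere, $\cH^n(P,Q)$ has basis $1 \otimes \pt$ and $\pt \otimes 1$, where $\int_L \pt = 1$. We compare two linear forms on this plane, namely $\epsilon$ and $\int_L m^2(\cdot,e)$. Both take values $\pm 1$ on the basis vectors; for the second form this is Proposition \ref{th:category}(iii). The first vanishes on $\delta \neq 0$ by construction. So does the second, because
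\[
m^2(\delta,e) = \pm m^2(e,m^2(f,e)) = \pm \phi_L(\cl{L}) = 0
\]
by \eqref{eq:euler}. Hence the two forms agree up to sign, and Lemma \ref{th:circle} completes the proof.
\end{proof}

\subsection{Characteristic two}
This part is needed only for Theorem \ref{th:two}. The assumption on the higher cohomology of $L$ was used only in the last proof, so it is enough to establish Proposition \ref{th:massey} under the new hypotheses.

\begin{proof}[Proof of Theorem \ref{th:two}]
Let $\tau$ exchange the factors of $C \otimes C$. The class $\delta$ is now the diagonal class of $L$, and $\tau\delta = \delta$. We claim that
\begin{equation} \label{eq:symmetry}
[t] + \tau[t] = \delta.
\end{equation}
Write $a = \mu^2(e,\cdot)$ and $b = \mu^2(\cdot,f)$ for the two maps $\CF^*(2\lambda) \to C$. Write $p = \mu^2(\cdot,f)$ and $q = \mu^2(e,\cdot)$ for the two maps $C \to C \otimes C$. Paths of discs give a homotopy $l$ between $a$ and $b$, and a homotopy $k$ between $p$ and $\tau q$. Then
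\[
\Gamma = \mu^3(e,\cdot,f) + ka + \tau q l
\]
comes from a path of discs with two outputs, leading from $qb$ to $\tau qb$. So $(1+\tau)\Gamma$ comes from a loop.

View each disc as a strip with the outputs at its ends, and measure the angle of the marker against the direction towards the first output. Since $\tau$ shifts this angle by $\pi$, the loop has odd winding number. By Lemma \ref{th:loop} and \eqref{eq:dilation}, it takes $B$ to $q(1) = \delta$.

On the other hand, $y = v + w + l\beta$ is a cocycle of degree $0$ in $C$. Modulo coboundaries, we have $\Gamma\beta = t + (1+\tau)qw + \tau qy$. The map $1+\tau$ kills the second summand. It also kills the class of the third, which is a multiple of $\delta$. This proves \eqref{eq:symmetry}.

Let $t_j$ and $\delta_j$ be the components of $[t]$ and $\delta$ in $H^j(L) \otimes H^{n-j}(L)$. Then $t_j + \tau t_{n-j} = \delta_j$. By Proposition \ref{th:category}(iii) and the commutativity of the cup product,
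\[
\int_L m^2([t],e) = \sum_{j<n/2} \int_L m^2(\delta_j,e) = \sum_{j<n/2} \dim H^j(L) = 1. \qedhere
\]
\end{proof}

\section{Technical aspects}\label{sec:technical}

We finish by justifying the two statements about $\cA$ made in Section \ref{subsec:double}. Compare \cite[Section 8]{ganatra} for the wrapped version.

\subsection{Perturbation data}\label{subsec:data}
We follow \cite[Sections 9 and 12]{book}. The two differences are that the data must come from the doubles, and that $D$ is not compact.

On each double, we take auxiliary data with $d\nu = 0$. Such one-forms exist. Indeed, the double of a polygon with at least three sides is connected, so there is no obstruction if it has boundary. The only other case is the pair-of-pants, where the required condition is $-\lambda + 2\lambda = \lambda$. The allowed data form a contractible space and are preserved by gluing. They can therefore be chosen consistently, by the usual induction on the number of sides. The induction is finite, since no polygon has more than five sides.

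The data on the double need not have any symmetry. On the polygon, they induce the almost complex structure $(-J_{\bar{z}}) \oplus J_z$, and a Hamiltonian term which is the difference of the values of $K$ on the two halves. On vectors tangent to a diagonal side, that difference vanishes along $D$, as required. The linearized operators on the polygon and on its double are the same. So generic choices on the doubles give transversality.

A solution on a double has its boundary values and its limits in a fixed compact subset of $M$. By Setup \ref{th:setup}, its whole image stays in a fixed compact subset. The curvature of $K$ vanishes at infinity because $\nu$ is closed, so the usual energy bound holds. Exactness excludes bubbling. The standard compactness and gluing theorems for polygons in $M^- \times M$ now apply, and give the $A_\infty$-relations with their usual signs.

\subsection{Signs}\label{subsec:signs}
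If $\mathrm{char}(\bK) \neq 2$, each moduli space has two orientations: one as a space of polygons, and one as a space of maps on the doubles. Precise comparisons of this kind are made in \cite{ww}. We need only the following weak form.

\begin{lemma}
The orientation lines of corresponding generators can be identified so that the two orientations differ by a sign which depends only on $n$, the type of polygon, and the degrees of the generators.
\end{lemma}

\begin{proof}
Both orientations are constructed from the same linear data on the double. These are an $\SU(n)$-bundle, a reduction to $\Spin(n)$ along the boundary (given by the gradings and $\Spin$ structures), and a Cauchy--Riemann operator with nondegenerate limits. Both constructions make sense for all such data. They are invariant under isomorphism and deformation, and compatible with gluing. Because $\Spin(n)$ is connected and $\SU(n)$ is simply connected, any two sets of data with the same limits are deformation equivalent.

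For each kind of end and each degree, fix a model limit and an identification of its two orientation lines. Any other limit of that degree is joined to the model by data on a strip or cylinder, uniquely up to deformation. Use those data to transport the identification. After gluing them to all the ends, the ratio of the two orientations becomes a locally constant function on a connected space.
\end{proof}

Adjust the identifications, degree by degree, so that the differentials agree. Both orientations are compatible with gluing a Floer trajectory to an end. Hence each operation of $\cA$ agrees with that of the doubles up to one overall sign and the Koszul signs due to shifts. None of these signs depends on the Lagrangian submanifolds, which is all that was used above.

\begin{thebibliography}{99}

\bibitem{abouzaid} M.~Abouzaid, A geometric criterion for generating the Fukaya category, {\em Publ. Math. IH\'ES} 112 (2010), 191--240.

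\bibitem{as} M.~Abouzaid and I.~Smith, Homological mirror symmetry for the 4-torus, {\em Duke Math. J.} 152 (2010), 373--440.

\bibitem{albers} P.~Albers, A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology, {\em Int. Math. Res. Not.} (2008).

\bibitem{cw} A.~C\u{a}ld\u{a}raru and S.~Willerton, The Mukai pairing, I: a categorical approach, {\em New York J. Math.} 16 (2010), 61--98.

\bibitem{ganatra} S.~Ganatra, Symplectic cohomology and duality for the wrapped Fukaya category, arXiv:1304.7312.

\bibitem{kadeishvili} T.~Kadeishvili, On the homology theory of fibre spaces, {\em Russian Math. Surveys} 35 (1980), 231--238.

\bibitem{ksw} A.~Keating, I.~Smith and M.~Wemyss, Splitting symplectic monodromy, arXiv:2601.20438.

\bibitem{li} Y.~Li, Exact Calabi--Yau categories and odd-dimensional Lagrangian spheres, {\em Quantum Topol.} 15 (2024), 123--227.

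\bibitem{pss} S.~Piunikhin, D.~Salamon and M.~Schwarz, Symplectic Floer--Donaldson theory and quantum cohomology, in: {\em Contact and symplectic geometry}, Cambridge Univ. Press, 1996, 171--200.

\bibitem{book} P.~Seidel, {\em Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

\bibitem{seidel} P.~Seidel, Disjoinable Lagrangian spheres and dilations, {\em Invent. Math.} 197 (2014), 299--359.

\bibitem{ss} P.~Seidel and J.~Solomon, Symplectic cohomology and $q$-intersection numbers, {\em Geom. Funct. Anal.} 22 (2012), 443--477.

\bibitem{ww} K.~Wehrheim and C.~Woodward, Orientations for pseudoholomorphic quilts, arXiv:1503.07803.

\end{thebibliography}

\end{document}
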